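\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Car}{\mathcal{C}_{ar}^d}
\newcommand{\Cont}{\operatorname{Cont}}

\begin{document}

\title[Convergence of multivariate Archimedean copulas]{A short proof of the
convergence theorem for multivariate Archimedean copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasper, Dietrich and Trutschnig characterized uniform convergence of
$d$-dimensional Archimedean copulas, $d\geq3$, in terms of bivariate
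marginals, generators, their inverses and derivatives, and marginal
densities, and showed that it forces almost all conditional distributions to
converge weakly. We give a short, self-contained proof of the full theorem.
It does not rely on the bivariate theory, constructs no Markov kernel, and
makes no distinction between strict and non-strict generators. Convergence of
the marginal densities and of the conditional distributions is read off from
a single limit relation. The argument covers any number of conditioning
coordinates and arbitrary versions of the conditional distributions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Archimedean copula is determined by one function of one variable, its
generator $\psi$. If $\varphi$ denotes the pseudo-inverse of $\psi$, then
\[
C(x_1,\ldots,x_d)=\psi\big(\varphi(x_1)+\cdots+\varphi(x_d)\big).
\]
One therefore expects convergence of such copulas to be visible in the
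generators. For $d=2$ this is a result on triangular norms
\cite[Theorem 8.14]{KMP}; a characterization via Kendall distribution
functions is due to Charpentier and Segers \cite{CS}. Kasper, Fuchs and
Trutschnig \cite{KFT} added that almost all conditional distributions then
converge weakly too, a property known as weak conditional convergence.
Kasper, Dietrich and Trutschnig \cite[Theorem 4.1]{KDT} established the
theorem for $d\geq3$, conditioning on $d-1$ coordinates. Building on their
result, Kasper \cite[Corollary 4.4]{Kas} treated any number of conditioning
coordinates. Recently Dietrich and Trutschnig \cite{DT} extended the
bivariate result to Archimax copulas.

The proof in \cite{KDT} is the only one of the multivariate theorem that we
know of. It imports convergence of the generators from the bivariate theory,
and absolute continuity of the marginals from \cite{MN}. It then defines a
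Markov kernel by a three-case formula involving the boundary of the zero set
of $C$, verifies that this is a kernel and that it belongs to $C$, and proves
convergence separately for the marginal densities, for the kernel above that
boundary, and for the kernel below it. The papers \cite{KFT,Kas} also work
with explicit kernels and split cases along the zero set.

Our purpose is to show that most of this can be left out. For fixed $\by$ we
consider the measure $E\mapsto\mu_C(E\times[\bo,\by])$, where $\mu_C$ is the
probability measure of $C$. Its Lebesgue density $h_\by$ is given by one
formula, valid inside and outside the zero set. The marginal density is
$h_{\mathbf 1}$, and the conditional distribution function at $\by$ is
$h_\by/h_{\mathbf 1}$ almost everywhere, whichever version of the kernel is
used. So it is enough to prove that $h_\by$ converges for each fixed $\by$.
This takes two elementary inequalities: \eqref{eq:roots} leads from the
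copulas to the generators and replaces the bivariate theory, and
\eqref{eq:squeeze} leads from each derivative of the generators to the next.
The tools are classical and are credited where they are used; what we
contribute is the shorter route. Beyond textbook facts, the proof only uses
that generators are $d$-monotone, which is already needed to state the
theorem.

Section \ref{sec:prelim} fixes notation, Section \ref{sec:density} computes
$h_\by$, and Section \ref{sec:conv} states and proves the theorem. Section
\ref{sec:will} deduces the companion result on Williamson measures.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $d\geq3$, $\I:=[0,1]$, $\lambda_m$ is $m$-dimensional Lebesgue
measure, $D^-$ is the left derivative, and $\Cont(g)$ is the set of
continuity points of $g$. For a $d$-dimensional copula $C$ we write $\mu_C$
for the probability measure with $\mu_C([\bo,\bx])=C(\bx)$, $C^{ij}$ for the
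marginal of the coordinates $i$ and $j$, and $C^{1:m}$ for the marginal of
the first $m$ coordinates. Copulas are $1$-Lipschitz in each argument
\cite{Nel}.

Let $1\leq m\leq d-1$. An \emph{$m$-Markov kernel} of $C$ is any Markov
kernel $K$ from $\I^m$ to $\I^{d-m}$ such that
\begin{equation}\label{eq:disint}
\mu_C(E\times F)=\int_E K(\bx,F)\dd\mu_{C^{1:m}}(\bx)
\end{equation}
for all Borel sets $E,F$. Such kernels exist for every copula \cite{Kal}.
Given $m$-Markov kernels $K,K_1,K_2,\ldots$ of $C,C_1,C_2,\ldots$, we speak
of \emph{$m$-weak conditional convergence} if $K_n(\bx,\cdot)\to
K(\bx,\cdot)$ weakly for $\mu_{C^{1:m}}$-almost every $\bx$. Weak conditional
convergence in the sense of \cite{KDT} is the case $m=d-1$.

A \emph{generator} is a continuous function $\psi:[0,\infty]\to\I$ with
$\psi(0)=1$ and $\psi(\infty)=0$ which decreases strictly until it reaches
$0$ and then stays there. Put $\varphi(x):=\inf\{z:\psi(z)=x\}$. Thus $\psi$
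maps $[0,\varphi(0)]$ homeomorphically onto $\I$, with inverse $\varphi$. It
is called \emph{strict} if $\varphi(0)=\infty$. As in \cite{KDT}, all
generators are normalized by $\psi(1)=\frac12$. For a vector $\bx$ of any
length we abbreviate
\[
\sigma(\bx):=\textstyle\sum_i\varphi(x_i).
\]
The class $\Car$ consists of all $d$-dimensional copulas of the form
$C=\psi\circ\sigma$.

By \cite[Theorem 2.2]{MN}, $\psi\circ\sigma$ is a $d$-dimensional copula
exactly if $\psi$ is \emph{$d$-monotone}. This means that the functions
$g_m:=(-1)^m\psi^{(m)}$, $0\leq m\leq d-2$, exist and are non-negative on
$(0,\infty)$, and that $g_{d-2}$ is non-increasing and convex. Set
$g_{d-1}:=-D^-g_{d-2}$. Then $g_0,\ldots,g_{d-1}$ are non-negative and
non-increasing and vanish on $(\varphi(0),\infty)$, while
$g_0,\ldots,g_{d-2}$ are convex and hence continuous. Moreover,
\begin{equation}\label{eq:tail}
g_{m-1}(z)=\int_z^\infty g_m(s)\dd s\qquad(z>0,\ 1\leq m\leq d-1).
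\end{equation}
Indeed, convexity gives $g_{m-1}(z)-g_{m-1}(b)=\int_z^bg_m(s)\dd s$, so we
only need that $g_{m-1}$ tends to $0$ at infinity. This holds for $g_0$, and
it passes from $g_{m-1}$ to $g_m$ because $g_m$ is monotone and integrable at
infinity. By \eqref{eq:tail}, $g_1$ is a probability density on $(0,\infty)$
and is positive on $(0,\varphi(0))$.

We will use three textbook facts.
\begin{itemize}
\item[(F1)] (Scheff\'e) If probability densities converge almost everywhere
to a probability density, then they converge in $L^1$. In particular, the
distribution functions converge uniformly.
\item[(F2)] (P\'olya) If non-increasing functions on $[0,\infty]$ converge to
a continuous function on a dense set containing $0$ and $\infty$, then they
converge uniformly.
\item[(F3)] Probability measures $\nu_n$ on $\I^k$ converge weakly to a
probability measure $\nu$ if $\nu_n([\bo,\by])\to\nu([\bo,\by])$ for all
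$\by\in(0,1]^k$ with rational coordinates.
\end{itemize}

\section{One formula for marginal densities and conditional distributions}
\label{sec:density}

Let $C\in\Car$, $1\leq m\leq d-1$ and $\by\in(0,1]^{d-m}$. Define
\begin{equation}\label{eq:h}
h_\by(\bx):=\frac{g_m\big(\sigma(\bx)+\sigma(\by)\big)}
{g_1(\varphi(x_1))\cdots g_1(\varphi(x_m))},\qquad \bx\in(0,1)^m .
\end{equation}
This is the mixed derivative of $C(\bx,\by)$ with respect to
$x_1,\ldots,x_m$ wherever that exists. The integration below is the one that
also underlies the kernel formulas in \cite[Theorem 3.1]{KDT} and
\cite[Theorem 3.1]{Kas}; for the marginal densities see \cite[Section 4]{MN}.

\begin{Lemma}\label{lem:density}
The function $h_\by$ is a Lebesgue density of the measure
$E\mapsto\mu_C(E\times[\bo,\by])$. In particular, $c^{1:m}:=h_{\mathbf 1}$ is
a density of $C^{1:m}$, and every $m$-Markov kernel $K$ of $C$ satisfies
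\begin{equation}\label{eq:ratio}
K(\bx,[\bo,\by])\,c^{1:m}(\bx)=h_\by(\bx)
\qquad\text{for $\lambda_m$-almost every }\bx.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $\bx\in(0,1)^m$. In the integral of $h_\by(\mathbf u)$ over $(\bo,\bx]$
substitute $u_i=\psi(s_i)$, where $\varphi(x_i)\leq s_i<\varphi(0)$. The
Jacobian cancels the denominator in \eqref{eq:h}, and the upper limits
$\varphi(0)$ may be replaced by $\infty$ since $g_m$ vanishes beyond
$\varphi(0)$. Applying \eqref{eq:tail} $m$ times we get
\begin{align*}
\int_{(\bo,\bx]}h_\by\dd\lambda_m
&=\int_{\varphi(x_1)}^\infty\!\cdots\int_{\varphi(x_m)}^\infty
g_m\big(s_1+\cdots+s_m+\sigma(\by)\big)\dd s_m\cdots\mathrm{d}s_1\\
&=g_0\big(\sigma(\bx)+\sigma(\by)\big)=C(\bx,\by).
\end{align*}
The boxes $(\bo,\bx]$ determine a measure on $(0,1)^m$, and $\mu_C$ puts no
mass on the boundary of the cube. This proves the first claim. By
\eqref{eq:disint}, the two sides of \eqref{eq:ratio} are densities of the
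same measure.
\end{proof}

\section{Uniform convergence in $\Car$ and weak conditional convergence}
\label{sec:conv}

In this section $C,C_1,C_2,\ldots\in\Car$ have generators
$\psi,\psi_1,\psi_2,\ldots$, and an index $n$ marks the objects belonging to
$C_n$, as in $\varphi_n$, $\sigma_n$, $g_{n,m}$ and $h_{n,\by}$. We prove the
following result, which is \cite[Theorem 4.1]{KDT} together with its
extension to $m<d-1$ from \cite{Kas}.

\begin{theorem}\label{th:main}
The following six conditions are equivalent.
\begin{enumerate}
\item $C_n\to C$ uniformly.
\item $C_n^{ij}\to C^{ij}$ uniformly whenever $i\neq j$.
\item $\varphi_n\to\varphi$ pointwise on $(0,1]$.
\item $\psi_n\to\psi$ uniformly on $[0,\infty)$.
\item $\psi_n^{(m)}\to\psi^{(m)}$ pointwise on $(0,\infty)$ for
$1\leq m\leq d-2$, and $D^-\psi_n^{(d-2)}\to D^-\psi^{(d-2)}$ pointwise on
$\Cont(D^-\psi^{(d-2)})$.
\item $c_n^{1:m}\to c^{1:m}$ $\lambda_m$-almost everywhere for
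$2\leq m\leq d-1$.
\end{enumerate}
Each of them implies $m$-weak conditional convergence of $(C_n)$ to $C$ for
every $m\in\{1,\ldots,d-1\}$ and every choice of the Markov kernels.
\end{theorem}

We begin with the step from copulas to generators. Its conclusion is known
from \cite[Theorem 8.14]{KMP}, and recovering a generator from the roots and
powers of one element is a classical idea in the theory of associative
functions, see \cite{Ling}. For copulas, Lipschitz continuity reduces the
matter to one estimate.

\begin{Lemma}\label{lem:roots}
Condition \textup{(2)} implies \textup{(1)} and \textup{(4)}.
\end{Lemma}

\begin{proof}
Write $x*y:=C^{12}(x,y)$ and $x*_ny:=C_n^{12}(x,y)$, and let
$\varepsilon_n\to0$ be the uniform distance between these two operations. We
have $\psi(s)*\psi(t)=\psi(s+t)$ for all $s,t\in[0,\infty]$: this is the
definition if $s,t\leq\varphi(0)$, and otherwise both sides vanish. The same
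holds for $\psi_n$ and $*_n$. Since $*$ is $1$-Lipschitz in each argument,
$|u*_nx-v*x|\leq\varepsilon_n+|u-v|$, so by induction on $p$
\[
|x_1*_n\cdots*_nx_p-x_1*\cdots*x_p|\leq(p-1)\varepsilon_n .
\]
For $p=d$ this is (1). Now fix $q\in\mathbb N$, put
$a_n:=\varphi(\psi_n(1/q))$, and take all $x_i$ equal to
$\psi_n(1/q)=\psi(a_n)$. The estimate becomes
\begin{equation}\label{eq:roots}
|\psi_n(p/q)-\psi(pa_n)|\leq(p-1)\varepsilon_n\qquad(p\in\mathbb N).
\end{equation}
For $p=q$ it says that $\psi(qa_n)\to\frac12$, hence
$qa_n\to\varphi(\frac12)=1$. For arbitrary $p$ it then yields
$\psi_n(p/q)\to\psi(p/q)$, and (4) follows from (F2).
\end{proof}

Next comes the usual duality between distribution functions and quantile
functions (cf.\ \cite[Lemma 21.2]{vdV}, used in the same way in \cite{KDT}).

\begin{Lemma}\label{lem:inverse}
Conditions \textup{(3)} and \textup{(4)} are equivalent.
\end{Lemma}

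\begin{proof}
For every generator, every $x\in(0,1)$ and every $z\in(0,\infty)$,
\[
\psi(z)>x\iff\varphi(x)>z,\qquad\qquad\psi(z)<x\iff\varphi(x)<z.
\]
Hence pointwise convergence $\psi_n\to\psi$ on $(0,\infty)$ and pointwise
convergence $\varphi_n\to\varphi$ on $(0,1)$ say the same thing: each of
these strict inequalities that holds for the limit holds for all large $n$.
As $\varphi_n(1)=\varphi(1)=0$, (F2) finishes the proof.
\end{proof}

The derivatives are handled by the standard comparison with difference
quotients for convex functions (cf.\ \cite[Theorem 24.5]{Roc} and
\cite[Lemma 4.4]{KDT}). We carry moving arguments through the induction, so
they need no separate treatment.

\begin{Lemma}\label{lem:squeeze}
Assume \textup{(4)}, and let $0\leq m\leq d-1$. If
$z_n\to z\in(0,\infty)$ and $g_m$ is continuous at $z$, then
$g_{n,m}(z_n)\to g_m(z)$.
\end{Lemma}

\begin{proof}
The case $m=0$ is immediate from (4). Let $m\geq1$ and $0<\delta<z$. By
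\eqref{eq:tail} and monotonicity of $g_{n,m}$, for all large $n$
\begin{equation}\label{eq:squeeze}
\frac{g_{n,m-1}(z_n)-g_{n,m-1}(z_n+\delta)}{\delta}\leq g_{n,m}(z_n)\leq
\frac{g_{n,m-1}(z_n-\delta)-g_{n,m-1}(z_n)}{\delta}.
\end{equation}
Since $g_{m-1}$ is continuous everywhere, the induction hypothesis shows that
the outer terms converge to the averages of $g_m$ over $[z,z+\delta]$ and
$[z-\delta,z]$. Both averages tend to $g_m(z)$ as $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Trivially (1)$\Rightarrow$(2), and the last three lemmas give
(2)$\Rightarrow$(1), (2)$\Rightarrow$(4), (3)$\Leftrightarrow$(4) and
(4)$\Rightarrow$(5). As in \cite{KDT}, the ways back use Scheff\'e's theorem.
Applying (F1) to the densities $g_{n,1}$, whose distribution functions are
$1-\psi_n$, gives (5)$\Rightarrow$(4). Applying it to $c_n^{1:2}$ gives
(6)$\Rightarrow$(2), because all bivariate marginals of an Archimedean copula
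coincide. It remains to derive (6) and the last claim from (3) and (4).

Fix $m\in\{1,\ldots,d-1\}$ and $\by\in(0,1]^{d-m}$. The monotone function
$g_m$ has at most countably many discontinuities and $\varphi$ is injective.
So by Fubini's theorem $\sigma(\bx)+\sigma(\by)\in\Cont(g_m)$ for
$\lambda_m$-almost every $\bx\in(0,1)^m$. For such $\bx$, condition (3) lets
us apply Lemma \ref{lem:squeeze} to the numerator and to each factor of the
denominator in \eqref{eq:h}. The limit of the denominator is positive, so
\begin{equation}\label{eq:key}
h_{n,\by}(\bx)\to h_\by(\bx)\qquad\text{for $\lambda_m$-almost every }\bx.
\end{equation}
For $\by=\mathbf 1$ this is (6).

Now let $K,K_1,K_2,\ldots$ be any $m$-Markov kernels of $C,C_1,C_2,\ldots$.
Outside a single $\lambda_m$-null set $N$, relation \eqref{eq:key} and the
identities \eqref{eq:ratio} for $C$ and all $C_n$ hold for every rational
$\by\in(0,1]^{d-m}$, including $\by=\mathbf 1$. The set
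$\Lambda:=\{\bx\in(0,1)^m\setminus N:c^{1:m}(\bx)>0\}$ has
$\mu_{C^{1:m}}$-measure one. For $\bx\in\Lambda$ we have
$c_n^{1:m}(\bx)>0$ for all large $n$, and therefore
\[
K_n(\bx,[\bo,\by])=\frac{h_{n,\by}(\bx)}{h_{n,\mathbf 1}(\bx)}
\longrightarrow\frac{h_\by(\bx)}{h_{\mathbf 1}(\bx)}=K(\bx,[\bo,\by])
\]
for all these $\by$. By (F3), $K_n(\bx,\cdot)\to K(\bx,\cdot)$ weakly.
\end{proof}

\begin{Rem}
Non-strict generators need no special care because $g_m$ is simply zero
beyond $\varphi(0)$, and $\varphi(0)$ is at worst one more discontinuity of
$g_{d-1}$. No kernel has to be constructed because we fix $\by$ first and
discard a null set of $\bx$ afterwards, a device used for checkerboard
approximations in \cite[Section 3]{KFT}. The set $\Lambda$ depends on the
chosen kernels, as it must when arbitrary versions are allowed. The explicit
kernels of \cite{KDT,Kas} are among the admissible choices.
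\end{Rem}

\begin{Rem}
By (F1), almost everywhere convergence of $c_n^{1:m}$ to $c^{1:m}$ for a
single $m\in\{2,\ldots,d-1\}$ already gives $C_n^{1:m}\to C^{1:m}$ uniformly,
and hence (2). With $m=d-1$ this also proves the variant
\cite[Theorem 4.9]{KDT}: condition (1) is equivalent to weak conditional
convergence together with $c_n^{1:d-1}\to c^{1:d-1}$ almost everywhere.
\end{Rem}

\section{Convergence of the Williamson measures}\label{sec:will}

A seventh equivalent condition is given in \cite[Theorem 5.8]{KDT}; see also
\cite{BZ}. Its statement rests on Williamson's representation theorem
(\cite{Wil}, see also \cite[Section 3]{MN}), which was not used above. That
theorem says that for every $d$-monotone generator $\psi$ there is exactly
one probability measure $\gamma$ on $[0,\infty)$ with $\gamma(\{0\})=0$ and
\begin{equation}\label{eq:will}
\psi(z)=\int_{[0,\infty)}\max(1-tz,0)^{d-1}\dd\gamma(t)\qquad(z>0).
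\end{equation}
We call $\gamma$ the Williamson measure of $\psi$.

\begin{Cor}
Let $\gamma,\gamma_1,\gamma_2,\ldots$ be the Williamson measures of
$\psi,\psi_1,\psi_2,\ldots$. The conditions of Theorem \ref{th:main} hold if
and only if $\gamma_n\to\gamma$ weakly.
\end{Cor}

\begin{proof}
For $z>0$ the integrand in \eqref{eq:will} is continuous with compact support
in $[0,\infty)$. So weak convergence gives $\psi_n\to\psi$ pointwise, and (4)
follows from (F2). Conversely, assume (4). By Helly's theorem every
subsequence of $(\gamma_n)$ has a further subsequence converging vaguely to
some measure $\rho$ on $[0,\infty)$ of mass at most one, and \eqref{eq:will}
then holds with $\rho$ in place of $\gamma$. Letting $z\downarrow0$ and
$z\to\infty$ shows that $\rho$ has mass one and that $\rho(\{0\})=0$. By
uniqueness $\rho=\gamma$. Hence $\gamma_n\to\gamma$ vaguely, and since all
these measures have mass one, also weakly.
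\end{proof}

\end{document}
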